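\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem*{ep}{The equivalence problem}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\der}{{\rm d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\spf}{\mathfrak{sp}(4,\mathbb{R})}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Contact geometry of third-order ODEs from two curvature conditions}
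\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chern, Sato--Yoshikawa and
Godli\'nski--Nurowski that a third-order ODE modulo contact
transformations is encoded by a normal $\spf$ Cartan connection. The
connection is characterized by two conditions on its curvature. In a
natural gauge they reduce it to a totally symmetric tensor, whose
components are read off from three triangular equations. Contact
invariance, normality, the explicit formula and the two basic
invariants follow by hand calculation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The subject of this paper is the following classical question.

\begin{ep}
Attach to each equation
\[ y'''=F(x,y,y',y'') \]
an explicit Cartan connection, in such a way that two equations are
contact equivalent exactly when their connections are isomorphic.
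Find the invariants which generate its curvature.
\end{ep}

The first contact invariant of such an equation appeared in
K.~W\"unschmann's thesis \cite{Wun}. S.-S.~Chern \cite{Chern} solved
the equivalence problem by E.~Cartan's method and showed that, when
W\"unschmann's invariant vanishes, the result is a conformal
connection on the space of solutions. H.~Sato and A.~Yoshikawa
\cite{Sat} used N.~Tanaka's theory \cite{Tan} to obtain a normal
Cartan connection for every equation, and found that it has two basic
invariants. M.~Godli\'nski and P.~Nurowski
\cite[Theorem 3.1]{GN}, see also \cite{God}, expressed this
connection in terms of $F$. Their theorem is the one we prove.

Two kinds of proof are known. The proof in \cite{GN} reduces a
nine-dimensional structure group several times, prolongs, and reduces
again. The resulting coframe is not a Cartan connection, so it is
corrected by twenty-four unknown functions, which are determined from
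twenty-eight normality conditions and the Bianchi identity. The
calculations there were done or checked by computer. Alternatively one
may invoke the general existence theorems of Tanaka, T.~Morimoto
\cite{Mor} or A.~\v Cap and H.~Schichl \cite{CS}, together with a
computation of Lie algebra cohomology. This rests on a substantial
theory and leaves the explicit formula still to be found.

The closest predecessor of our argument is the work of D.~Fox
\cite{Fox} on contact projective structures, which in dimension three
are the equations with $F$ cubic in $y''$. Following T.~Y.~Thomas and
J.~Harrison, Fox obtains the Cartan connection from a symplectic
connection on the symplectization of the contact manifold. In
dimension three that connection is torsion-free and Ricci-flat, and
our two conditions play the roles of these two properties for an
arbitrary $F$. Symmetric tensors of rank three occur in \cite{Fox} and
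in the contact Schwarzian derivative of T.~Ozawa and H.~Sato, see
\cite{Sat2}. Fox's later treatment of non-projective contact path
geometries \cite{Fox2} concerns dimension at least five and uses the
general existence theorems.

Two further ideas are borrowed. Recovering connection coefficients by
differentiating an equation with respect to the direction goes back to
L.~Berwald and J.~Douglas \cite{Dou}. Replacing Tanaka's normalization
by more convenient invariant conditions, and solving these in a fixed
gauge, is the method used by A.~Medvedev \cite{Med} for systems of
third-order ODEs.

\subsection{Results of the paper}
We prove the following.

\begin{theo}[Theorem \ref{th.main} and corollary \ref{cor.inv}]
A third-order ODE determines an explicit normal $\spf$ Cartan
connection on a ten-dimensional principal bundle $H_6\to P^c\to J^2$.
This connection determines the equation up to contact transformations.
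Its curvature is generated by the W\"unschmann invariant and by
$F_{y''y''y''y''}$.
\end{theo}

The statement is known and our contribution is the proof. We work on
$J^2$ with an $\spf$-valued one-form adapted to the equation, and ask
that its curvature
\begin{itemize}
\item annihilate the first basis vector of $\real^4$,
\item vanish on each pair consisting of the total derivative and a
vector annihilated by the contact form $\der y-y'\der x$.
\end{itemize}
Both conditions are visibly contact invariant. The first allows us to
fix the gauge in one stroke, and then says that the form differs from
the flat one by a totally symmetric tensor $\Gamma_{abc}$ in three
dimensions. The second gives the components of $\Gamma$ one after
another, without integration and without compatibility conditions.
Normality is a consequence of the algebraic Bianchi identity.

No prolongation, cohomology or existence theorem for Cartan
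connections is needed. The only facts we take for granted are Cartan's
lemma on one-forms, the Bianchi identity and the basic formalism of
Cartan connections.

\subsection{Notation}
We use coordinates $(x,y,p,q)=(x,y,y',y'')$ on the jet space $J^2$.
The function $F$ is smooth on an open set $U\subset J^2$, and we put
\begin{align*}
\D&=\partial_x+p\partial_y+q\partial_p+F\partial_q,
   & f&=\tfrac13F_q,\\
K&=\tfrac12\D f-f^2-\tfrac12F_p,
   & L&=f_qK-fK_q-K_p-f_y,\\
W&=\D K-2fK+F_y,
   & M&=2K_{qq}K-2K_{qy}+f_qL-2fL_q-2L_p .
\end{align*}
The functions $K,L,M,W$ are those of \cite{GN}, and $W$ is the
W\"unschmann invariant. An expression such as $\D K_q$ means
$\D(K_q)$. We shall often use
\begin{equation}\label{e.comm}
[\partial_q,\D]=\partial_p+3f\partial_q,\qquad
[\partial_p,\D]=\partial_y+F_p\partial_q,\qquad
[\partial_y,\D]=F_y\partial_q .
\end{equation}
Angle brackets denote linear span, and
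$(\alpha\wedge\beta)(\xi,\xi')=\alpha(\xi)\beta(\xi')-\alpha(\xi')\beta(\xi)$.

\section{ODEs and Cartan connections}

\subsection{ODEs as distributions on $J^2$}
On $U$ there is the coframe
\begin{equation}\label{e.om}
\begin{aligned}
\omega^1&=\der y-p\,\der x, &
\omega^2&=\der p-q\,\der x,\\
\wt\omega^3&=\der q-F\der x-f\omega^2+K\omega^1,\qquad &
\omega^4&=\der x .
\end{aligned}
\end{equation}
Two equations are \emph{contact equivalent} if the prolongation to
$J^2$ of some contact transformation of $J^1$ takes the solutions of
one to the solutions of the other.

\begin{lemma}\label{l.cont}
A local diffeomorphism $\varphi$ of $J^2$ is a contact equivalence from
$y'''=\bar F$ to $y'''=F$ if and only if it preserves $\ker\omega^1$
and $\langle\partial_q\rangle$, and takes $\langle\bar\D\rangle$ to
$\langle\D\rangle$.
\end{lemma}

\begin{proof}
The integral curves of $\partial_q$ are the fibres of $J^2\to J^1$,
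and those of $\D$ are the lifted solutions. So the conditions are
necessary. If they hold, $\varphi$ locally covers a diffeomorphism of
$J^1$ preserving $\ker\omega^1$, that is, a contact transformation.
The equation $\omega^2(\varphi_*\bar\D)=0$ gives
$q\circ\varphi=\bar\D(p\circ\varphi)/\bar\D(x\circ\varphi)$, so
$\varphi$ is its prolongation.
\end{proof}

\subsection{The algebra $\spf$}
Let $v_0,v_1,v_2,v_3$ be the standard basis of $\real^4$. Define a
symplectic form by $\sigma(v_0,v_3)=\sigma(v_1,v_2)=1$ and
$\sigma(v_a,v_b)=0$ for $a+b\neq3$, and let $\g=\spf$ be its Lie
algebra. We identify $A\in\g$ with the \emph{symmetric} bilinear form
$A(v,w)=\sigma(v,Aw)$ and write $A_{ab}=A(v_a,v_b)$. Then
\begin{gather}
Av_b=-A_{3b}\,v_0-A_{2b}\,v_1+A_{1b}\,v_2+A_{0b}\,v_3,\label{e.raise}\\
[B,A]_{ab}=-A(Bv_a,v_b)-A(v_a,Bv_b).\label{e.br}
\end{gather}
The components of a $\g$-valued one-form are named as in \cite{GN}:
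\begin{equation}\label{e.matrix}
\omega=\begin{pmatrix}
\tfrac12\Omega_1&\tfrac12\Omega_2&-\tfrac12\Omega_4&-\tfrac14\Omega_6\\[2pt]
\theta^4&\Omega_3-\tfrac12\Omega_1&-\Omega_5&-\tfrac12\Omega_4\\[2pt]
\theta^2&\theta^3&\tfrac12\Omega_1-\Omega_3&-\tfrac12\Omega_2\\[2pt]
2\theta^1&\theta^2&-\theta^4&-\tfrac12\Omega_1
\end{pmatrix}.
\end{equation}
In terms of the symmetric components this reads
\begin{equation}\label{e.dict}
\begin{gathered}
\omega_{00}=2\theta^1,\quad \omega_{01}=\theta^2,\quad
\omega_{02}=-\theta^4,\quad \omega_{11}=\theta^3,\quad
\omega_{03}=-\tfrac12\Omega_1,\\
\omega_{12}=\tfrac12\Omega_1-\Omega_3,\quad
\omega_{13}=-\tfrac12\Omega_2,\quad \omega_{22}=\Omega_5,\quad
\omega_{23}=\tfrac12\Omega_4,\quad \omega_{33}=\tfrac14\Omega_6 .
\end{gathered}
\end{equation}

The algebra is graded, $\g=\g_{-3}\oplus\dots\oplus\g_3$, where $\g_i$
consists of the matrices supported on the $i$th diagonal. Thus
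$\g=\m\oplus\h$, with $\m$ strictly lower triangular and $\h$ upper
triangular. A basis of $\m$ is
\begin{align*}
E_1&\colon\ v_0\mapsto v_1,\ v_2\mapsto-v_3, &
E_2&\colon\ v_0\mapsto v_2,\ v_1\mapsto v_3,\\
E_3&\colon\ v_0\mapsto v_3, &
N&\colon\ v_1\mapsto v_2,
\end{align*}
where the basis vectors not listed go to zero. The non-zero brackets are
\[ [N,E_1]=E_2,\qquad [E_2,E_1]=2E_3, \]
and the $\m$-part of \eqref{e.matrix} is
$\theta^4E_1+\theta^2E_2+2\theta^1E_3+\theta^3N$.

Let $H_6$ be the group of upper triangular matrices $u$ which have
positive first entry and satisfy $u^*\sigma=\pm\sigma$. Let
$H_6^+\subset Sp(4,\real)$ be the subgroup with the plus sign. Both
have Lie algebra $\h$. The elements of $H_6^+$ are the matrices
\begin{equation}\label{e.H6}
u=\sqrt{u_1}\begin{pmatrix}
1&\frac{u_2}{2u_1}&-\frac{u_4}{2u_1}&
   \frac{u_2^2u_5}{24u_1^2u_3}-\frac{u_6}{2}\\[4pt]
0&\frac{u_3}{u_1}&-\frac{u_5}{u_1}&\frac{u_2u_5-u_3u_4}{2u_1^2}\\[4pt]
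0&0&\frac1{u_3}&-\frac{u_2}{2u_1u_3}\\[4pt]
0&0&0&\frac1{u_1}
\end{pmatrix},\qquad u_1>0,\quad u_3\neq0 .
\end{equation}
The rest of $H_6$ is obtained by taking $u_1<0$ and dropping the scalar
factor $\sqrt{-1}$, which has no effect on conjugation or on
$u^{-1}\der u$.

\subsection{Cartan connections}
Let $\omega$ be a $\g$-valued one-form on $U$. Its curvature
$R=\der\omega+\omega\wedge\omega$ satisfies the Bianchi identity
$\der R=R\wedge\omega-\omega\wedge R$, that is,
\begin{equation}\label{e.bianchi}
\sum_{\rm cyclic}\Big(\xi\,R(\xi',\xi'')+[\omega(\xi),R(\xi',\xi'')]
-R([\xi,\xi'],\xi'')\Big)=0 .
\end{equation}
For a map $u\colon U\to H_6$, the \emph{gauge transform}
$\omega\cdot u=u^{-1}\omega u+u^{-1}\der u$ has curvature $u^{-1}Ru$.

Suppose that $\theta^1,\dots,\theta^4$ is a coframe on $U$. The same
formula, with $u$ now the fibre coordinate, defines a Cartan connection
\[ \wh\omega=u^{-1}\omega u+u^{-1}\der u \qquad\text{on}\qquad P=U\times H_6 . \]
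Its curvature $\wh R=u^{-1}Ru$ is described by the structure function
\[ \kappa(A,B)=\wh R(\wh\omega^{-1}A,\wh\omega^{-1}B),\qquad A,B\in\g, \]
which vanishes if either argument is in $\h$. Let $(e_i)$ be a basis of
$\m$, and let $(e_i^*)$ be the basis of $\g_1\oplus\g_2\oplus\g_3$
dual to it under the Killing form $\beta$.

\begin{definition}[Tanaka]\label{d.normal}
The connection $\wh\omega$ is \emph{normal} if
\begin{itemize}
\item[i)] $\kappa(\g_i,\g_j)\subset\g_{i+j+1}\oplus\dots\oplus\g_3$
for $i,j<0$,
\item[ii)] for every $A\in\m$,
\[
(\partial^*\kappa)(A)=\sum_i[e_i^*,\kappa(e_i,A)]
+\tfrac12\sum_i\kappa([e_i^*,A]_\m,e_i)=0 .
\]
\end{itemize}
\end{definition}

\section{Geometry of ODEs modulo contact transformations}

\subsection{The connection on the ten-dimensional bundle}

\begin{theorem}[Chern, Sato--Yoshikawa, Godli\'nski--Nurowski]\label{th.main}
Given an equation $y'''=F(x,y,y',y'')$, let $\omega^c$ be the matrix
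\eqref{e.matrix} in which $\theta^1,\dots,\theta^4$ are the forms
$\omega^1,\omega^2,\wt\omega^3,\omega^4$ of \eqref{e.om}, and
$\Omega_1,\dots,\Omega_6$ are
\begin{equation}\label{e.Om0}
\begin{aligned}
\Omega_1^0={}&-K_q\,\omega^1,\\
\Omega_2^0={}&(\tfrac13W_q+L)\,\omega^1-K_q\,\omega^2-K\omega^4,\\
\Omega_3^0={}&-K_q\,\omega^1+\tfrac16F_{qq}\,\omega^2+\tfrac13F_q\,\omega^4,\\
\Omega_4^0={}&-(\tfrac13W_{qq}+L_q)\,\omega^1+\tfrac12K_{qq}\,\omega^2,\\
\Omega_5^0={}&\tfrac12K_{qq}\,\omega^1-\tfrac16F_{qqq}\,\omega^2
   -\tfrac16F_{qq}\,\omega^4,\\
\Omega_6^0={}&(\tfrac13\D W_{qq}-\tfrac43W_{qp}-\tfrac13F_qW_{qq}
   +\tfrac13F_{qqq}W+M)\,\omega^1\\
&+\tfrac13(F_{qqy}-F_{qqq}K-W_{qq})\,\omega^2-K_{qq}\,\wt\omega^3\\
&+(\tfrac23F_{qy}-\tfrac13F_{qq}K-2L-\tfrac43W_q)\,\omega^4 .
\end{aligned}
\end{equation}
On the ten-dimensional bundle $P^c=U\times H_6$ put
$\wh\omega^c=u^{-1}\omega^cu+u^{-1}\der u$. Then the following hold.
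\begin{itemize}
\item[i)] The form $\wh\omega^c$ is a normal $\spf$ Cartan connection.
In particular its ten components form a coframe on $P^c$.
\item[ii)] Equations $y'''=\bar F$ and $y'''=F$ are locally contact
equivalent if and only if there is a local bundle diffeomorphism
$\Phi$ from $\bar P^c$ to $P^c$ with
$\Phi^*\wh\omega^c=\overline{\wh\omega^c}$.
\item[iii)] The same is true with $H_6^+$ in place of $H_6$, for
contact transformations which multiply $\omega^1$ by a positive
function.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{GN} the group is given by \eqref{e.H6} and the sign of $u_1$
is not discussed. Negative values are needed to include
transformations such as $y\mapsto-y$. Parts ii) and iii) cover both
readings of the statement.
\end{remark}

\subsection{Proof of theorem \ref{th.main}}

\begin{definition}\label{d.adm}
A $\g$-valued one-form $\omega$ on $U$, with curvature $R$, is
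\emph{admissible} for the equation $y'''=F$ if
\begin{itemize}
\item[(a)] $\theta^1,\dots,\theta^4$ is a coframe, and
\[
\ker\theta^1=\ker\omega^1,\quad
\ker(\theta^1,\theta^2,\theta^4)=\langle\partial_q\rangle,\quad
\ker(\theta^1,\theta^2,\theta^3)=\langle\D\rangle;
\]
\item[(b)] $Rv_0=0$;
\item[(c)] $R(\xi,\D)=0$ for all $\xi\in\ker\omega^1$.
\end{itemize}
\end{definition}

The three kernels in (a) consist of the vectors $\xi$ for which
$\omega(\xi)$, respectively, maps $v_0$ into
$\langle v_0,v_1,v_2\rangle$, preserves $\langle v_0\rangle$, and
preserves $\langle v_0,v_1\rangle$. Since $H_6$ is upper triangular,
these kernels are gauge invariant, and so is admissibility. By lemma
\ref{l.cont}, admissibility is also preserved by contact equivalences.

\begin{proposition}\label{p.key}
Every equation has an admissible form, and any two admissible forms
differ by a gauge transformation.
\end{proposition}

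We prove the proposition in steps 1--3 and deduce the theorem in steps
4--6. Put
\[
(\eta^1,\eta^2,\eta^3)=(\der x,\ \omega^2,\ 2\omega^1),\qquad
(Y_1,Y_2,Y_3)=(\D,\ \partial_p,\ \tfrac12\partial_y),
\]
and $\eta=\eta^av_a$. From now on the indices $a,b,c$ run over
$1,2,3$, and repeated upper and lower indices are summed. We have
$\eta(Y_a)=v_a$ and $\eta(\partial_q)=0$.

\step{Step 1. The gauge.}
\emph{Every admissible form has a gauge transform satisfying
$\omega v_0=\eta$.}

By (a), $\theta^1$ is a nowhere vanishing multiple of $\omega^1$. The
gauge transformation $\mathrm{diag}(s,1,\pm1,\pm s^{-1})$ multiplies
$\theta^1$ by $\pm s^2$, so we may assume $\theta^1=\omega^1$. Let
$\zeta=\omega v_0$, so that $\sigma(v_0,\zeta)=\eta^3$. Condition (b)
reads $\der\zeta+\omega\wedge\zeta=0$. Pairing it with $v_0$ and using
$\der\eta^3=2\eta^1\wedge\eta^2$, we get
\[
\sigma(\zeta(\xi),\zeta(\xi'))=\tfrac12\der\eta^3(\xi,\xi')
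=\sigma(\eta(\xi),\eta(\xi')) .
\]
Hence the matrix $u$ defined by
\[ uv_0=v_0,\qquad uv_a=\zeta(Y_a) \]
is symplectic. It is upper triangular by (a), so it lies in $H_6^+$.
The same identities show that $\zeta(\partial_q)$ is
$\sigma$-orthogonal to every column of $u$, hence zero. Therefore
$\zeta=u\eta$ and $(\omega\cdot u)v_0=u^{-1}\zeta=\eta$.

\medskip
It remains to show that there is exactly one admissible form with
$\omega v_0=\eta$.

\step{Step 2. A symmetric tensor.}
The form $\omega^\circ=\eta^aE_a+\der q\,N$ satisfies
$\omega^\circ v_0=\eta$. It is flat, because
$\der\eta^2=\der x\wedge\der q$ and $\der\eta^3=2\,\der x\wedge\eta^2$.
The forms with $\omega v_0=\eta$ are thus
$\omega=\omega^\circ+\Gamma$ with $\Gamma v_0=0$, and their curvature is
\begin{equation}\label{e.R}
R(\xi,\xi')=\xi\,\Gamma(\xi')-\xi'\,\Gamma(\xi)-\Gamma([\xi,\xi'])
+[\omega^\circ(\xi),\Gamma(\xi')]-[\omega(\xi'),\Gamma(\xi)] .
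\end{equation}
In particular $Rv_0=\Gamma\wedge\eta$, so (b) says that
$\Gamma_{ab}\wedge\eta^b=0$. By Cartan's lemma and the symmetry of
$\Gamma_{ab}$, this holds if and only if
\[
\Gamma_{ab}=\Gamma_{abc}\,\eta^c
\qquad\text{with $\Gamma_{abc}$ totally symmetric.}
\]
We assume this, and write $\Gamma_c=\Gamma(Y_c)$. Note that
$\Gamma(\partial_q)=0$. Now $\theta^1,\theta^2,\theta^4$ are
$\omega^1,\omega^2,\omega^4$, while
$\theta^3=\der q+\Gamma_{11c}\,\eta^c$. So (a) is equivalent to
$\Gamma_{111}=-F$.

Condition (c) consists of the two equations $R(\partial_q,\D)=0$ and
$R(\partial_p,\D)=0$. Formulae \eqref{e.comm}, \eqref{e.br} and
\eqref{e.R} give
\begin{equation}\label{e.Rq}
R(\partial_q,Y_c)_{ab}=\partial_q\Gamma_{abc}
-\delta_{a1}\Gamma_{2bc}-\delta_{b1}\Gamma_{a2c}-\delta_{c1}\Gamma_{ab2}.
\end{equation}
Taking $c=1$, we see that the first equation holds if and only if
\begin{equation}\label{e.table}
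\begin{aligned}
\Gamma_{111}&=-F, & \Gamma_{112}&=-f, &
\Gamma_{122}&=-\tfrac12f_q, & \Gamma_{222}&=-\tfrac12f_{qq},\\
\Gamma_{113}&=\tfrac12k, & \Gamma_{123}&=\tfrac14k_q, &
\Gamma_{223}&=\tfrac14k_{qq},\\
\Gamma_{133}&=-\tfrac14g,\quad & \Gamma_{233}&=-\tfrac14g_q,\quad\\
\Gamma_{333}&=\tfrac18h
\end{aligned}
\end{equation}
for some functions $k,g,h$. We assume this too. As \eqref{e.Rq} is
symmetric in $a,b,c$, it follows that
\begin{equation}\label{e.kill}
R(\partial_q,\cdot)\,v_0=R(\partial_q,\cdot)\,v_1=0 .
\end{equation}

\step{Step 3. Three equations.}
The last condition is the vanishing of
\[
Q=R(\partial_p,\D)=\partial_p\Gamma_1-\D\Gamma_2-2\Gamma_3
+[E_2,\Gamma_1]-[\omega(\D),\Gamma_2].
\]
By \eqref{e.raise} and \eqref{e.table},
\begin{equation}\label{e.omD}
\omega(\D)v_1\equiv fv_1,\qquad
\omega(\D)v_3\equiv-\tfrac14k_qv_1+\tfrac12kv_2\pmod{v_0}.
\end{equation}
Since $E_2v_1=v_3$ and $E_2v_3=0$, formula \eqref{e.br} yields
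\begin{align*}
Q_{11}&=\partial_p\Gamma_{111}-\D\Gamma_{112}-4\Gamma_{113}+2f\Gamma_{112}\\
      &=2(K-k),\\
Q_{13}&=\partial_p\Gamma_{113}-\D\Gamma_{123}-3\Gamma_{133}
        +f\Gamma_{123}-\tfrac14k_q\Gamma_{112}+\tfrac12k\Gamma_{122}\\
      &=\tfrac14\,(3g-\D k_q+2k_p+2fk_q-f_qk),\\
Q_{33}&=\partial_p\Gamma_{133}-\D\Gamma_{233}-2\Gamma_{333}
        -\tfrac12k_q\Gamma_{123}+k\Gamma_{223}\\
      &=\tfrac14\,(\D g_q-g_p+kk_{qq}-\tfrac12k_q^2-h).
\end{align*}
These three components vanish for exactly one choice of $k,g,h$:
\begin{equation}\label{e.kgh}
\begin{gathered}
k=K,\qquad g=\tfrac13(\D K_q-2K_p-2fK_q+f_qK),\\
h=\D g_q-g_p+KK_{qq}-\tfrac12K_q^2 .
\end{gathered}
\end{equation}

The other components then vanish automatically. To see this, put
$\Theta=R(\partial_q,\partial_p)$. The Bianchi identity
\eqref{e.bianchi} for $\partial_q,\partial_p,\D$ is
\[
\partial_qQ+[N,Q]
=-\D\Theta-[\omega(\D),\Theta]-3f\Theta-R(\partial_q,\partial_y).
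\]
The right-hand side annihilates $v_1$, by \eqref{e.kill} and
\eqref{e.omD}. Hence so does the left-hand side, which means
\[
2Q_{12}=\partial_qQ_{11},\qquad Q_{22}=\partial_qQ_{12},\qquad
Q_{23}=\partial_qQ_{13}.
\]
Thus \eqref{e.kgh} is equivalent to $Q=0$, and proposition \ref{p.key}
is proved. We denote the form given by \eqref{e.table} and
\eqref{e.kgh} by $\omega_F$.

\step{Step 4. Equivalence.}
Let $\omega$ and $\bar\omega$ be any admissible forms for $F$ and
$\bar F$. If $\varphi$ is a contact equivalence, then
$\varphi^*\omega$ is admissible for $\bar F$. By proposition
\ref{p.key}, $\bar\omega=(\varphi^*\omega)\cdot w$ for some
$H_6$-valued function $w$. The bundle map
\[ \Phi(z,u)=(\varphi(z),w(z)u) \]
then pulls the Cartan connection of $\omega$ back to that of
$\bar\omega$.

Conversely, suppose that a local bundle diffeomorphism covering
$\varphi$ matches the two connections. Restricting it to a local
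section shows that $\bar\omega$ is a gauge transform of
$\varphi^*\omega$. The kernels in (a) are gauge invariant, so
$\varphi$ is a contact equivalence by lemma \ref{l.cont}.

A gauge transformation multiplies $\theta^1$ by a positive function
exactly when it takes values in $H_6^+$. So, if $\theta^1=\omega^1$
for both forms, $w$ lies in $H_6^+$ exactly when $\varphi$ multiplies
$\omega^1$ by a positive function.

\step{Step 5. Normality.}
Let $\omega$ be any admissible form. For constant $u$, the section
$z\mapsto(z,u)$ pulls $\wh\omega$ back to the admissible form
$\omega\cdot u$. Hence, at every point of $P$,
\begin{equation}\label{e.kappa}
\kappa(\cdot,\cdot)\,v_0=0,\qquad \kappa(N,E_1)=\kappa(E_2,E_1)=0 .
\end{equation}
The first equation shows that $\kappa$ takes values in
$\langle N\rangle\oplus\h$. This gives condition i) of definition
\ref{d.normal}, since $i+j+1\le-1$ there.

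Applying the Bianchi identity to $v_0$ gives
$\wh R\wedge\wh\omega v_0=0$, that is,
\begin{equation}\label{e.b1}
\kappa(A,B)\,Cv_0+\kappa(B,C)\,Av_0+\kappa(C,A)\,Bv_0=0 .
\end{equation}
For the triples $(N,A,E_1)$ and $(E_2,A,E_1)$, with $A\in\m$, this becomes
\begin{equation}\label{e.b2}
\kappa(N,A)\,v_1=0,\qquad \kappa(E_2,A)\,v_1=\kappa(E_1,A)\,v_2 .
\end{equation}

Let $v\odot w\in\g$ be the map $z\mapsto\sigma(v,z)w+\sigma(w,z)v$. Then
\[
[A,v\odot w]=Av\odot w+v\odot Aw,\qquad
\operatorname{tr}\big(A\,(v\odot w)\big)=2A(v,w).
\]
The Killing form is a multiple of the trace form. So by
\eqref{e.dict}, up to a common constant factor which we may ignore,
\[
E_1^*=-v_0\odot v_2,\quad E_2^*=v_0\odot v_1,\quad
E_3^*=v_0\odot v_0,\quad N^*=v_1\odot v_1 .
\]
The first sum in $(\partial^*\kappa)(A)$ is therefore
\[
-v_0\odot\big(\kappa(E_2,A)v_1-\kappa(E_1,A)v_2\big)
-2\,v_1\odot\kappa(N,A)v_1,
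\]
which is zero by \eqref{e.b2}. The second sum equals
$\sum_{i,j}\beta([e_j^*,e_i^*],A)\,\kappa(e_j,e_i)$. The only pairs in
the dual basis which do not commute are $(N^*,E_1^*)$ and
$(E_2^*,E_1^*)$, so this sum is zero by \eqref{e.kappa}. Hence
$\wh\omega$ is normal.

\step{Step 6. The explicit formula.}
In view of steps 4 and 5, it only remains to check that $\omega^c$ is
a gauge transform of $\omega_F$. Differentiating the definitions of
$W$ and $L$ with respect to $q$, we find
\begin{equation}\label{e.id1}
\D K_q=W_q+L+f_qK-2f_y,\qquad
L_q=f_{qq}K-f_{qy}-K_{qp}-fK_{qq}.
\end{equation}
The first identity turns \eqref{e.kgh} into $g=L+\tfrac13W_q$. By
\eqref{e.dict} and \eqref{e.table}, the components of $\omega_F$ are
the coframe \eqref{e.om}, $\Omega_1=0$, and
\begin{align*}
\Omega_2&=g\,\omega^1-\tfrac12K_q\,\omega^2-K\omega^4,\\
\Omega_3&=-\tfrac12K_q\,\omega^1+\tfrac12f_q\,\omega^2+f\omega^4,\\
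\Omega_4&=-g_q\,\omega^1+\tfrac12K_{qq}\,\omega^2+\tfrac12K_q\,\omega^4,\\
\Omega_5&=\tfrac12K_{qq}\,\omega^1-\tfrac12f_{qq}\,\omega^2-\tfrac12f_q\,\omega^4,\\
\Omega_6&=h\,\omega^1-g_q\,\omega^2-g\,\omega^4 .
\end{align*}

Apply the gauge transformation $u$ which fixes $v_0,v_1,v_2$ and sends
$v_3$ to $v_3+\tfrac14K_qv_0$. It replaces the bilinear form
$\omega_F(\cdot,\cdot)$ by $\omega_F(u\,\cdot,u\,\cdot)$ and subtracts
$\tfrac14\der K_q$ from the $33$ component. So the $\theta^i$ are
unchanged, and $\Omega_1,\dots,\Omega_6$ increase by
\[
-K_q\omega^1,\quad -\tfrac12K_q\omega^2,\quad -\tfrac12K_q\omega^1,\quad
-\tfrac12K_q\omega^4,\quad 0,\quad \tfrac12K_q^2\omega^1-\der K_q .
\]
The first five forms become $\Omega_1^0,\dots,\Omega_5^0$. The last becomes
\begin{equation}\label{e.last}
\begin{aligned}
&(\D g_q-g_p+2KK_{qq}-K_{qy})\,\omega^1-(g_q+K_{qp}+fK_{qq})\,\omega^2\\
&\qquad-K_{qq}\,\wt\omega^3-(g+\D K_q)\,\omega^4 ,
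\end{aligned}
\end{equation}
and by \eqref{e.id1} its last three coefficients are those of $\Omega_6^0$.

For the first coefficient we need $\D L_q$. The frame dual to
\eqref{e.om} consists of $X_1=\partial_y-K\partial_q$,
$X_2=\partial_p+f\partial_q$, $\partial_q$ and $\D$. The definitions of
$K$, $W$ and $L$ amount to
\[
[X_2,\D]=X_1+fX_2-K\partial_q,\quad
[X_1,\D]=W\partial_q-KX_2,\quad
[X_2,X_1]=L\partial_q .
\]
Evaluating $\wt\omega^3$ on the Jacobi identity
$[[X_2,X_1],\D]=[[X_2,\D],X_1]+[X_2,[X_1,\D]]$ gives
\[ 2fL-\D L=fL+K_y+W_p+fW_q-f_qW. \]
Its $q$-derivative is
\[ \D L_q=f_qL-2fL_q-L_p-K_{qy}-W_{qp}-fW_{qq}+f_{qq}W . \]
With this and $g=L+\tfrac13W_q$, the first coefficient of
\eqref{e.last} equals
\[ \tfrac13\D W_{qq}-\tfrac43W_{qp}-fW_{qq}+f_{qq}W+M, \]
as required. Hence $\omega^c=\omega_F\cdot u$ is admissible, and
theorem \ref{th.main} is proved.\qed

\subsection{Curvature}
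By \eqref{e.kappa}, the structure function of $\wh\omega^c$ consists
of the four matrices
\[
S=\kappa(E_3,E_1),\quad T=\kappa(E_3,E_2),\quad
\Theta=\kappa(N,E_2),\quad \Theta'=\kappa(N,E_3).
\]
They all annihilate $v_0$, and \eqref{e.b1} gives
\begin{equation}\label{e.alg}
\Theta v_1=\Theta'v_1=0,\qquad \Theta'v_2=\Theta v_3,\qquad Tv_1=Sv_2 .
\end{equation}
The invariants of the coframe on $P^c$ are the entries of these
matrices and their iterated derivatives along the dual frame. As
usual, the Bianchi identity shows which of them suffice.

\begin{corollary}\label{cor.inv}
Every component of the curvature of $\wh\omega^c$ is a linear
combination, with constant coefficients, of the two functions
\[
\mathbf{A}_1=-2S_{11}=\frac{u_3^3}{u_1^3}\,W,\qquad
\mathbf{B}_1=-\Theta_{22}=\frac{u_1^2}{6u_3^5}\,F_{qqqq}
\]
and their iterated derivatives along the dual frame.
\end{corollary}

\begin{proof}
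We first compute the two functions. In the gauge $\omega_F$ we have
$S=R(Y_3,\D)$ and $\Theta=R(\partial_q,\partial_p)$. Formulae
\eqref{e.R}, \eqref{e.omD} and \eqref{e.Rq} give
\[
S_{11}=\tfrac12\partial_y\Gamma_{111}-\D\Gamma_{113}+2f\Gamma_{113}
=-\tfrac12W,\qquad
\Theta_{22}=\partial_q\Gamma_{222}=-\tfrac16F_{qqqq}.
\]
Moving along the fibre by a matrix $u$ of the form \eqref{e.H6}, with
diagonal $(d_0,d_1,d_2,d_3)$, replaces $\kappa(A,B)$ by
$u^{-1}\kappa(uAu^{-1},uBu^{-1})\,u$. By \eqref{e.kappa} and
\eqref{e.alg}, this multiplies $S_{11}$ by
$d_1^3d_3/d_0^2=u_3^3/u_1^3$ and $\Theta_{22}$ by
$d_2^4/(d_0d_1)=u_1^2/u_3^5$. The gauge transformation of step 6 has
unit diagonal, so the stated formulae follow.

For $A\in\m$ let $\xi_A=(\wh\omega^c)^{-1}A$ and
$\nabla_A=\xi_A+[A,\cdot\,]$, and abbreviate the subscript $E_a$ to
$a$. We have $\wh\omega^c([\xi_A,\xi_B])=[A,B]-\kappa(A,B)$, and the
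$\m$-part of $\kappa(A,B)$ is $\kappa(A,B)_{11}N$. So the Bianchi
identity \eqref{e.bianchi} on $P^c$, for the triples $(N,E_2,E_1)$,
$(N,E_3,E_1)$ and $(E_3,E_2,E_1)$, reads
\begin{equation}\label{e.b3}
2\Theta'=-\nabla_1\Theta,\qquad
T=\nabla_NS+\nabla_1\Theta',\qquad
\nabla_2S=\nabla_1T-S_{11}\Theta .
\end{equation}
We take components using \eqref{e.br} and \eqref{e.alg}. The
components $22$ and $23$ of the first equation are
\[ 4\Theta_{23}=-\xi_1\Theta_{22},\qquad 3\Theta_{33}=-\xi_1\Theta_{23}. \]
The components $11$, $12$ and $13$ of the second are
\[ 3S_{12}=\xi_NS_{11},\qquad 2S_{22}=\xi_NS_{12},\qquad 2S_{23}=\xi_NS_{13}. \]
The components $11$ and $13$ of the third are
\[ 2S_{13}=\xi_2S_{11}-\xi_1S_{12},\qquad S_{33}=\xi_2S_{13}-\xi_1S_{23}. \]
Thus $\Theta$ is generated by $\Theta_{22}$. The entries
$S_{12},S_{22},S_{13},S_{23},S_{33}$, in this order, are generated by
$S_{11}$. The first two equations of \eqref{e.b3} then give $\Theta'$
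and $T$.
\end{proof}

\begin{remark}
The proof also shows that $W=0$ implies $S=0$, and that $F_{qqqq}=0$
implies $\Theta=\Theta'=0$. In the first case the curvature is
horizontal over the space of solutions, and in the second it is
horizontal over $J^1$. These are the two situations in which
$\wh\omega^c$ describes, respectively, Chern's conformal geometry and
a contact projective geometry \cite{GN}.
\end{remark}

\end{document}
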